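\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollaryx}[theoremx]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{terminology}[theorem]{Terminology}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\NW}{\operatorname{NW}}
\newcommand{\SE}{\operatorname{SE}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\SW}{\operatorname{SW}}

\begin{document}

\title{Domatic partitions and connected domination in permutation graphs}
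\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The domatic number of a graph, introduced by Cockayne and Hedetniemi, is the largest number of dominating sets into which its vertex set can be partitioned. We determine the complexity of this invariant on permutation graphs. More precisely, we prove that the domatic number, the total domatic number and the connected domatic number are all NP-hard to compute on this class, even for graphs with a dominating edge. It follows that recognizing domatically full permutation graphs is NP-complete. On the positive side, we show that a connected permutation graph of minimum degree $\delta$ and connectivity $\kappa$ can be partitioned into $\lceil\delta/2\rceil$ total dominating sets, and into $\lceil\kappa/2\rceil$ connected dominating sets. The first bound is sharp for every $\delta$, and the constant $1/2$ is optimal in the second.
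\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph. A set $D\subseteq V(G)$ is \emph{dominating} if every vertex outside $D$ has a neighbour in $D$. The \emph{domatic number} of $G$ is
$$
d(G):=\max\{k\mid V(G)\text{ has a partition into $k$ dominating sets}\}.
$$
This invariant goes back to Cockayne and Hedetniemi \cite{CH}. A set $D$ is a \emph{total dominating set} if every vertex of $G$ has a neighbour in $D$, and a \emph{connected dominating set} if it is dominating and induces a connected subgraph. Partitions into sets of these two kinds define the \emph{total domatic number} $d_t(G)$ \cite{CDH} and the \emph{connected domatic number} $d_c(G)$ \cite{HL}. If $G$ is connected and not complete, with minimum degree $\delta(G)$ and vertex connectivity $\kappa(G)$, then
\begin{equation}\label{trivial}
d(G)\leq\delta(G)+1,\qquad d_t(G)\leq\delta(G),\qquad d_c(G)\leq\kappa(G)
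\end{equation}
(see Remark \ref{basic}). A graph with $d(G)=\delta(G)+1$ is called \emph{domatically full}.

Computing $d(G)$ is one of the classical NP-hard problems \cite[Problem GT3]{GJ}, and it is hard even to approximate within a factor smaller than logarithmic \cite{FHKS}. Much attention has therefore gone to graphs with a geometric or order-theoretic structure. Strongly chordal graphs, and in particular interval graphs, are domatically full \cite{Farber}, and optimal partitions can be found efficiently \cite{Bertossi,KS}. Poon, Yen and Ung \cite{PYU} gave polynomial algorithms for $P_4$-sparse graphs and tree-cographs, two classes that contain all cographs. In the other direction, the problem is NP-complete on circular-arc graphs \cite{Bon}, on split graphs and bipartite graphs \cite{KS}, and on complements of bipartite graphs \cite{PYU}. Hardness results for the total domatic number of split graphs and planar bipartite graphs appear in \cite{KLL}.

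Thus the domatic number is hard on comparability graphs and on their complements, and easy on cographs. Between these classes lie the \emph{permutation graphs}, which are the comparability graphs whose complement is again a comparability graph. On permutation graphs a smallest dominating, total dominating or connected dominating set can be found in polynomial time \cite{FK,BK,CS}. Moreover, for each fixed $k$, the conditions $d(G)\geq k$ and $d_t(G)\geq k$ can be tested in polynomial time by the general methods of \cite{BV,BTV}. The exponent of these tests grows with $k$, and to our knowledge the complexity of computing the three invariants on permutation graphs has remained open. Our main result settles it.

\begin{theoremx}[Theorem \ref{main}]\label{A}
Given a permutation graph $G$ and an integer $k$, each of the conditions
$$
d(G)\geq k,\qquad d_t(G)\geq k,\qquad d_c(G)\geq k
$$
is NP-complete to decide. This remains true if $G$ is required to have a dominating edge.
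\end{theoremx}

The proof is a reduction from the independent set problem. We construct a permutation graph with a clique at each end. On either clique the neighbourhoods of the other vertices are initial or final segments, so dominating that clique amounts to satisfying a single inequality. Two such inequalities seem to leave little room for encoding an arbitrary graph. However, when every vertex has to be used, a counting argument forces the two sides of each inequality into a common block of values, and pairs of blocks can record the incidences of any graph.

In our reductions $k$ is at least the relevant upper bound in \eqref{trivial}. This gives the following contrast with interval graphs.

\begin{corollaryx}[Corollary \ref{full}]
It is NP-complete to decide whether a permutation graph is domatically full. The same is true of each of the equalities $d_t(G)=\delta(G)$ and $d_c(G)=\kappa(G)$.
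\end{corollaryx}

We then ask how far from equality the bounds \eqref{trivial} can be. For general graphs there is no constant-factor converse: graphs of domatic number two can have arbitrarily large minimum degree \cite{Zel83}. Classes in which the domatic number does grow with the minimum degree, such as cographs and line graphs, have recently been studied by Chuet, Djelloul, La, Pirot and Zaredehabadi \cite{CDLPZ}. For permutation graphs we find the optimal constant.

\begin{theoremx}[Theorem \ref{half}]\label{C}
Let $G$ be a connected permutation graph with at least two vertices. Then
$$
d(G)\geq d_t(G)\geq\left\lceil\frac{\delta(G)}{2}\right\rceil
\qquad\text{and}\qquad
d_c(G)\geq\left\lceil\frac{\kappa(G)}{2}\right\rceil,
$$
and partitions of these sizes can be found in polynomial time.
\end{theoremx}

Theorem \ref{C} rests on a known colouring of point sets with respect to quadrants, which we recall in Section \ref{prelim}. A lower bound for $d_t(G)$ that is linear in $\delta(G)$ can already be deduced from the work of Chekan and Ueckerdt \cite{CU} on unions of families of quadrants. What we add is the sharp value and the statement on connected domination.

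Theorems \ref{A} and \ref{C} are proved in Section \ref{results}. In Section \ref{examples} we use complete multipartite graphs to test the sharpness of Theorem \ref{C}, and we work out a small instance of the reduction.

\section{Preliminaries}\label{prelim}

Here we fix notation and recall the standard facts that we need. We write $[m]=\{1,\dots,m\}$, and we denote by $N(v)$ and $N[v]$ the open and the closed neighbourhood of a vertex $v$. As usual, $\kappa(K_n)=n-1$. An edge is \emph{dominating} if its two ends form a dominating set.

\subsection{Domatic partitions}

\begin{remark}\label{basic}
A dominating set meets every closed neighbourhood, and a total dominating set meets every open neighbourhood. A connected dominating set meets every vertex cut, since otherwise it would lie in one component of the remaining graph and fail to dominate the others \cite{Zel86}. This proves \eqref{trivial}.

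A connected dominating set with at least two vertices is a total dominating set. Hence $d_c(G)\leq d_t(G)$ whenever $G$ is connected and no single vertex dominates $G$.
\end{remark}

Our reductions start from the following problem.

\begin{theorem}[{\cite{Karp}, \cite[Problem GT20]{GJ}}]\label{IS}
Given a graph $H$ and an integer $t$, it is NP-complete to decide whether $H$ has an independent set of size $t$.
\end{theorem}

By deleting isolated vertices, lowering $t$ accordingly, and discarding trivial instances, we may assume that $H$ has no isolated vertex and that $1\leq t<|V(H)|$.

\subsection{Permutation graphs and quadrants}

\begin{terminology}
Let $P\subset\mathbb{R}^2$ be a finite set in which no two points have the same first coordinate or the same second coordinate.
\begin{itemize}[itemsep=2pt,topsep=2pt,leftmargin=0.3in]
\item For $z\in\mathbb{R}^2$, we let $\NW(z)$ be the set of points of $P$ that are strictly to the left of $z$ and strictly above $z$. The sets $\NE(z)$, $\SE(z)$ and $\SW(z)$ are defined in the same way.
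\item The graph $G_P$ has vertex set $P$, and the neighbourhood of $p\in P$ is $\NW(p)\cup\SE(p)$.
\item A \emph{permutation graph} is a graph isomorphic to some $G_P$.
\end{itemize}
\end{terminology}

Given a permutation graph, such a set $P$ can be computed in linear time \cite{MS}. The connectivity of induced subgraphs has a familiar geometric description.

\begin{lemma}\label{split}
Let $D\subseteq P$ induce a disconnected subgraph of $G_P$. Then there is a point $z\in\mathbb{R}^2$ such that $\NW(z)\cup\SE(z)$ is a vertex cut of $G_P$ disjoint from $D$.
\end{lemma}

\begin{proof}
Let $D_1$ be the component of $G_P[D]$ containing the leftmost point of $D$, and let $q\in D\setminus D_1$. Then $D_1\subseteq\SW(q)\cup\NE(q)$. No edge joins $\SW(q)$ to $\NE(q)$, and the leftmost point of $D$ is in $\SW(q)$. Therefore $D_1\subseteq\SW(q)$.

Since this holds for all $q\in D\setminus D_1$, we can choose $z$, sharing no coordinate with a point of $P$, such that $D_1\subseteq\SW(z)$ and $D\setminus D_1\subseteq\NE(z)$. Deleting $\NW(z)\cup\SE(z)$ leaves the two nonempty sets $\SW(z)$ and $\NE(z)$, with no edge between them.
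\end{proof}

The next lemma is well known in the theory of polychromatic colourings; see for instance \cite{CU}. We give the proof because we need to know which points receive a colour.

\begin{lemma}\label{sweep}
Let $k\geq1$. The set $\{p\in P: |\NW(p)|<k\}$ has a colouring with $k$ colours, computable in polynomial time, such that $\NW(z)$ contains all $k$ colours for every $z\in\mathbb{R}^2$ with $|\NW(z)|\geq k$. The same holds with $\SE$ in place of $\NW$.
\end{lemma}

\begin{proof}
Scan $P$ from left to right. Let $T$ consist of the $k$ highest points seen so far, or of all points seen so far if there are fewer than $k$. The first $k$ points receive distinct colours. A later point that enters $T$ receives the colour of the point that it displaces. Thus the points of $T$ always have distinct colours, and a point $p$ is coloured exactly when $|\NW(p)|<k$.

Suppose that $|\NW(z)|\geq k$. At the moment when precisely the points strictly to the left of $z$ have been scanned, $T$ has $k$ elements and lies in $\NW(z)$. The statement for $\SE$ follows by a half-turn of the plane.
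\end{proof}

\section{Domatic numbers of permutation graphs}\label{results}

We first prove that the three domatic numbers are hard to compute (Theorem \ref{main}). We then show that each is at least about half of its upper bound in \eqref{trivial} (Theorem \ref{half}).

\subsection{Domatic partitions and independent sets}

\begin{theorem}\label{main}
Given a permutation graph $G$ with a dominating edge and an integer $k$, each of the conditions $d(G)\geq k$, $d_t(G)\geq k$ and $d_c(G)\geq k$ is NP-complete to decide.
\end{theorem}

The proof has two steps. We translate the independent set problem into an assignment problem for pairs of integers, and then we realize the assignment problem in two permutation graphs.

Fix a graph $H$ with $n$ vertices, none of them isolated, and an integer $t$ with $1\leq t<n$. For each vertex $v$, number the edges at $v$ from $1$ to $\deg v$. Let $*$ be a new symbol, and put
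$$
Q:=\{(v,e)\mid e\in E(H),\ v\in e\}\cup\{(v,*)\mid v\in V(H)\},\qquad m:=|Q|.
$$
So $m=2|E(H)|+n$. Choose two partitions of $[m]$ into intervals,
$$
[m]=\bigsqcup_{v\in V(H)}A_v=\bigsqcup_{e\in E(H)\cup\{*\}}B_e,
$$
where $|A_v|=\deg v+1$, $|B_e|=2$ for $e\in E(H)$, and $|B_*|=n$. Exactly $|A_v|$ elements of $Q$ have first entry $v$, and exactly $|B_e|$ have second entry $e$.

For each $q=(v,e)\in Q$ we introduce three objects $u_q^+$, $u_q^-$ and $w_q$. Each such object $z$ has a \emph{label} $(a(z),b(z))$, obtained by adding to $(\min A_v,\min B_e)$ the \emph{offset} in the following table.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
 & u_q^+ & u_q^- & w_q\\ \hline
e\text{ is the $s$-th edge at }v & (s,0) & (s-1,1) & (s,1)\\
e=* & (\deg v,0) & (0,t) & (\deg v,t)
\end{array}
$$
All three labels lie in $A_v\times B_e$, and the label of $w_q$ is the coordinatewise maximum of the other two. No offset is $(0,0)$, so no label is $(1,1)$. We set
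$$
U:=\{u_q^+,u_q^-\mid q\in Q\},\qquad W:=\{w_q\mid q\in Q\},
$$
and we write $a(i)=b(i)=i$ for $i\in[m]$.

\begin{definition}\label{assignment}
An \emph{assignment} is a pair of bijections $f,g\colon U\to W\sqcup[m]$ such that, for every $u\in U$,
\begin{itemize}
\item[(a)] $a(u)\leq a(f(u))$ and $b(u)\leq b(g(u))$;
\item[(b)] if $f(u)\in W$ or $g(u)\in W$, then $f(u)=g(u)$.
\end{itemize}
\end{definition}

Although (a) only imposes inequalities, an assignment cannot move a label from one interval to another.

\begin{lemma}\label{local}
Let $(f,g)$ be an assignment and let $q=(v,e)\in Q$. Then one of $u_q^+,u_q^-$ is sent to $w_q$ by both maps. The other one, which we call $r_q$, satisfies $f(r_q)\in A_v$ and $g(r_q)\in B_e$.
\end{lemma}

\begin{proof}
Number the intervals $A_v$ from left to right, and let $\iota(i)$ be the number of the interval containing $i$. By (a),
$$
\iota(a(u))\leq\iota(a(f(u)))\qquad\text{for all }u\in U.
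$$
For every vertex $v'$, each of the sets $U$ and $W\sqcup[m]$ has exactly $2|A_{v'}|$ elements $z$ with $a(z)\in A_{v'}$. As $f$ is a bijection, the two sides of the inequality have the same sum over $U$. Hence equality holds for every $u$, which means that $a(u)$ and $a(f(u))$ lie in the same interval of the first partition. In the same way, $b(u)$ and $b(g(u))$ lie in the same interval of the second partition.

It follows from this and (b) that $f^{-1}(w_q)=g^{-1}(w_q)$ has its label in $A_v\times B_e$. The only elements of $U$ with a label in this set are $u_q^+$ and $u_q^-$. This accounts for the preimages of all elements of $W$. So the remaining element $r_q$ is sent into $[m]$ by both maps, and its images lie in $A_v$ and $B_e$.
\end{proof}

\begin{proposition}\label{encode}
The graph $H$ has an independent set of size $t$ if and only if an assignment exists.
\end{proposition}

\begin{proof}
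Let $S$ be an independent set of size $t$. For $v\in V(H)$ and each edge $e$ at $v$, put
$$
(r_{(v,*)},\,r_{(v,e)}):=
\begin{cases}
(u^+_{(v,*)},\,u^-_{(v,e)}) & \text{if }v\in S,\\
(u^-_{(v,*)},\,u^+_{(v,e)}) & \text{if }v\notin S.
\end{cases}
$$
For each $q$, let both $f$ and $g$ send the element of $\{u_q^+,u_q^-\}\setminus\{r_q\}$ to $w_q$.

For a fixed vertex $v$, the first offsets of the elements $r_{(v,\cdot)}$ are $0,1,\dots,\deg v$ in some order, whether or not $v\in S$. Thus $f(r_q):=a(r_q)$ completes $f$ to a bijection. For an edge $e$, the two elements $r_{(\cdot,e)}$ have second offset $0$ or $1$, and at most one has second offset $1$ because $S$ is independent. Finally, $t$ of the elements $r_{(\cdot,*)}$ have second offset $0$, and the other $n-t$ have second offset $t$. Hence, for every $e\in E(H)\cup\{*\}$, we can let $g$ map the elements $r_{(\cdot,e)}$ bijectively onto $B_e$ with $b(r_q)\leq g(r_q)$. This gives an assignment.

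Conversely, let $(f,g)$ be an assignment, let $r_q$ be as in Lemma \ref{local}, and define
$$
S:=\{v\in V(H)\mid r_{(v,*)}=u^+_{(v,*)}\}.
$$
If $v\notin S$, then $g(r_{(v,*)})$ is one of the last $n-t$ elements of $B_*$. Since $g$ is injective, $|S|\geq t$.

Let $v\in S$, and let $e_1,\dots,e_{\deg v}$ be the edges at $v$ in their chosen order. We have $f(r_{(v,*)})=\min A_v+\deg v$. We claim that
$$
r_{(v,e_s)}=u^-_{(v,e_s)}\quad\text{and}\quad f(r_{(v,e_s)})=\min A_v+s-1\qquad(1\leq s\leq\deg v).
$$
We argue by descending induction on $s$. The elements of $A_v$ from $\min A_v+s$ onwards are the images of $r_{(v,*)}$ and of the $r_{(v,e_j)}$ with $j>s$. Therefore
$$
\min A_v+s-1\leq a(r_{(v,e_s)})\leq f(r_{(v,e_s)})\leq\min A_v+s-1,
$$
and the claim follows.

Now suppose that an edge $e$ has both ends in $S$. By the claim, both elements $r_{(\cdot,e)}$ have second offset $1$. Then $g$ sends both to $\max B_e$, which is impossible. So $S$ is independent.
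\end{proof}

We turn to the second step. Both graphs will come from the following construction.

\begin{lemma}\label{realize}
Let $\mathcal U$ and $\mathcal L$ be disjoint finite sets, whose elements we call upper and lower vertices. Suppose that each upper vertex has a label $(a,b)\in\{1,\dots,m+1\}^2$ and each lower vertex has a label $(a,b)\in\{0,\dots,m\}^2$. Let $C=\{c_0,\dots,c_m\}$ and $C'=\{c'_0,\dots,c'_m\}$ be sets of new vertices. One can construct in polynomial time a permutation graph on $\mathcal U\cup\mathcal L\cup C\cup C'$ with the following properties.
\begin{itemize}
\item[(i)] $C$ and $C'$ are cliques, and no edge joins them.
\item[(ii)] An upper vertex $u$ is adjacent to $c_i$ if and only if $i\geq a(u)$, and to $c'_i$ if and only if $i\geq b(u)$.
\item[(iii)] A lower vertex $w$ is adjacent to $c_i$ if and only if $i<a(w)$, and to $c'_i$ if and only if $i<b(w)$.
\item[(iv)] Every upper vertex is adjacent to every lower vertex.
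\item[(v)] Two distinct upper vertices $u,u'$ are adjacent if they have the same label, or if $a(u)<a(u')$ and $b(u)<b(u')$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $L=m+2$. For $u\in\mathcal U$ and $w\in\mathcal L$, use the points
\begin{align*}
c_i&\mapsto(i,\,-i), & u&\mapsto\left(a(u)-\tfrac12,\ L-b(u)+\tfrac12\right),\\
c'_i&\mapsto(L+i,\,L-i), & w&\mapsto\left(L+b(w)-\tfrac12,\ -a(w)+\tfrac12\right).
\end{align*}
To remove ties, number the vertices from $1$ to $M$ and translate the $j$-th point by $(j\varepsilon,-j\varepsilon)$, where $\varepsilon=1/(4M)$. This preserves all strict inequalities between coordinates, and it makes vertices that were at the same point adjacent. So it is enough to compare the unperturbed coordinates.

The points of $\mathcal U\cup C$ have first coordinate at most $m+\frac12$, and those of $\mathcal L\cup C'$ have first coordinate at least $m+\frac32$. The points of $\mathcal L\cup C$ have second coordinate at most $\frac12$, and those of $\mathcal U\cup C'$ have second coordinate at least $\frac32$. This gives (iv). It also gives (i), since each of $C$ and $C'$ lies on a line of slope $-1$.

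An upper vertex is above $c_i$, so it is adjacent to $c_i$ exactly when it is to the left of $c_i$. It is to the left of $c'_i$, so it is adjacent to $c'_i$ exactly when it is above $c'_i$. This is (ii). Likewise, a lower vertex is adjacent to $c_i$ exactly when it is below $c_i$, and to $c'_i$ exactly when it is to the right of $c'_i$. This is (iii). Finally, if $a(u)<a(u')$ and $b(u)<b(u')$, then $u\in\NW(u')$, which proves (v).
\end{proof}

\begin{remark}\label{cover}
Let $u$ be an upper vertex and $w$ a lower vertex. If $a(u)\leq a(w)$, then every vertex of $C$ is adjacent to $u$ or $w$. If $a(u)>a(w)$, then $c_{a(w)}$ is adjacent to neither. The same holds for $b$ and $C'$.

Together with (iv), this shows that $\{u,w,w'\}$ is a connected dominating set whenever $w,w'$ are lower vertices, possibly equal, with $a(u)\leq a(w)$ and $b(u)\leq b(w')$.
\end{remark}

\begin{definition}\label{graphs}
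We apply Lemma \ref{realize} in two ways.
\begin{itemize}
\item[(a)] The graph $G_1$ has $\mathcal U=U\cup\{h_0,\dots,h_m\}$ and $\mathcal L=W\cup X\cup Y$, where $X=\{x_1,\dots,x_m\}$ and $Y=\{y_1,\dots,y_m\}$. The labels of $h_i$, $x_i$ and $y_i$ are $(m+1,m+1)$, $(i,0)$ and $(0,i)$, respectively.
\item[(b)] The graph $G_2$ has $\mathcal U=U$ and $\mathcal L=W\cup\{w_0\}$, where $w_0$ has label $(1,1)$.
\end{itemize}
\end{definition}

The first graph deals with ordinary domination.

\begin{proposition}\label{ordinary}
We have $d(G_1)\geq3m+1$ if and only if an assignment exists.
\end{proposition}

\begin{proof}
Let $(f,g)$ be an assignment. For $u\in U$, put $D_u=\{u,f(u)\}$ if $f(u)\in W$, and $D_u=\{u,x_{f(u)},y_{g(u)}\}$ otherwise. These $2m$ sets are dominating by Remark \ref{cover}. The $m+1$ sets $\{c_i,c'_i,h_i\}$ are dominating as well, because $h_i$ is adjacent to all lower vertices by (iv) and to all other upper vertices by (v). Together these $3m+1$ sets partition $V(G_1)$.

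Conversely, suppose that $d(G_1)\geq 3m+1$. Merging classes if necessary, we obtain a partition into exactly $3m+1$ dominating sets. Each of the closed neighbourhoods
\begin{align*}
N[c_m]&=C\cup U, & N[c_0]&=C\cup W\cup X,\\
N[c'_m]&=C'\cup U, & N[c'_0]&=C'\cup W\cup Y
\end{align*}
has $3m+1$ elements, so it meets every class exactly once.

Let $u\in U$ and let $D$ be its class. Then $D$ contains no other vertex of $U\cup C\cup C'$. It follows that $D$ contains exactly one vertex $z\in W\cup X$ and exactly one vertex $z'\in W\cup Y$. No vertex of $D$ other than $u$ and $z$ has a neighbour in $C$. By Remark \ref{cover} we get $a(u)\leq a(z)$, and similarly $b(u)\leq b(z')$.

Set $f(u)=z$ and $g(u)=z'$, where $x_i$ and $y_i$ are identified with $i$. Distinct elements of $U$ lie in distinct classes, so $f$ and $g$ are injective, and hence bijective. If one of $z,z'$ is in $W$, their uniqueness gives $z=z'$. Thus $(f,g)$ is an assignment.
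\end{proof}

In a total dominating set, a vertex of $C$ needs a neighbour of its own. For this reason the vertices $c_i$ and $c'_i$ can play in $G_2$ the role that $x_i$ and $y_i$ play in $G_1$.

\begin{proposition}\label{connected}
The following are equivalent:
\begin{itemize}
\item[(a)] an assignment exists;
\item[(b)] $d_c(G_2)\geq2m+1$;
\item[(c)] $d_t(G_2)\geq2m+1$.
\end{itemize}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). Let $(f,g)$ be an assignment and let $u\in U$. If $f(u)\in W$, then $D_u=\{u,f(u)\}$ is a connected dominating set by Remark \ref{cover}.

Otherwise put $i=f(u)$, $j=g(u)$ and $D_u=\{c_i,u,c'_j\}$. This set induces a path by (i) and (ii), and it dominates $C$, $C'$ and all lower vertices. If an upper vertex $u'$ is adjacent to neither $c_i$ nor $c'_j$, then
$$
a(u')>i\geq a(u)\qquad\text{and}\qquad b(u')>j\geq b(u),
$$
so $u'$ is adjacent to $u$ by (v). Hence $D_u$ is a connected dominating set.

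The vertices not yet used are $c_0$, $w_0$ and $c'_0$, and they induce a path. This path dominates $C\cup C'$. It dominates the upper vertices through $w_0$, and the lower vertices through $c_0$. We have found a partition into $2m+1$ connected dominating sets.

(b)$\Rightarrow$(c). No upper vertex is adjacent to $c_0$, no lower vertex is adjacent to $c_m$, and no edge joins $C$ to $C'$. So no single vertex dominates $G_2$, and Remark \ref{basic} applies.

(c)$\Rightarrow$(a). Take a partition into exactly $2m+1$ total dominating sets. All neighbours of vertices of $C$ lie in
$$
Z:=U\cup W\cup\{w_0\}\cup C,\qquad |Z|=4m+2.
$$
No vertex is adjacent to all of $C$: an upper vertex misses $c_0$, a lower vertex misses $c_m$, and $c_i$ is not adjacent to itself. Therefore every class has at least two vertices in $Z$, and by counting it has exactly two.

Let $u\in U$, and let $z$ be the other vertex of $Z$ in the class of $u$. As $u$ is not adjacent to $c_0$, the vertex $z$ must be. So $z$ is either a lower vertex or a vertex $c_i$ with $i\in[m]$. In the first case $a(u)\leq a(z)$ by Remark \ref{cover}. In the second case $c_i$ must be adjacent to $u$, so $a(u)\leq i$.

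The same argument applies to $Z':=U\cup W\cup\{w_0\}\cup C'$. The class of $u$ contains exactly one other vertex $z'$ of $Z'$. It is either a lower vertex with $b(u)\leq b(z')$, or a vertex $c'_j$ with $j\in[m]$ and $b(u)\leq j$.

Lower vertices belong to both $Z$ and $Z'$. So if one of $z,z'$ is a lower vertex, then $z=z'$. This vertex is not $w_0$, since the label of $u$ is not $(1,1)$. Set $f(u)=z$ and $g(u)=z'$, where $c_i$ and $c'_i$ are identified with $i$. Distinct elements of $U$ lie in distinct classes, so $f$ and $g$ are injective maps from $U$ to $W\sqcup[m]$. Both sets have $2m$ elements, and therefore $(f,g)$ is an assignment.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The three problems are in NP, since a proposed partition can be checked in polynomial time. Given $(H,t)$, the permutation graphs $G_1$ and $G_2$ can be built in polynomial time. They have $8m+3$ and $5m+3$ vertices, respectively. In both, $\{u_q^+,w_q\}$ is a dominating edge for every $q$, by Remark \ref{cover}. By Propositions \ref{encode}, \ref{ordinary} and \ref{connected}, each of the conditions
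$$
d(G_1)\geq3m+1,\qquad d_t(G_2)\geq2m+1,\qquad d_c(G_2)\geq2m+1
$$
holds if and only if $H$ has an independent set of size $t$. We conclude by Theorem \ref{IS}.
\end{proof}

\begin{corollary}\label{full}
For connected, non-complete permutation graphs $G$, each of the equalities
$$
d(G)=\delta(G)+1,\qquad d_t(G)=\delta(G),\qquad d_c(G)=\kappa(G)
$$
is NP-complete to decide.
\end{corollary}

\begin{proof}
The numbers $\delta(G)$ and $\kappa(G)$ are computable in polynomial time, so by \eqref{trivial} the three problems are in NP. The degree of $c_0$ shows that
$$
\delta(G_1)+1\leq3m+1\qquad\text{and}\qquad\kappa(G_2)\leq\delta(G_2)\leq2m+1.
$$
If $\delta(G_1)+1=3m+1$, then $G_1$ is domatically full exactly when $H$ has an independent set of size $t$, and the reduction outputs $G_1$. If $\delta(G_1)+1<3m+1$, then $d(G_1)<3m+1$, so $H$ has no such set. In this case the reduction outputs the octahedron $K_{2,2,2}$, which satisfies none of the three equalities (see Proposition \ref{multipartite}). The other two problems are treated in the same way, by comparing $\delta(G_2)$ or $\kappa(G_2)$ with $2m+1$.
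\end{proof}

\subsection{Minimum degree and connectivity}

The colourings of Lemma \ref{sweep} for the two opposite quadrants use disjoint sets of points as soon as the minimum degree is large enough. This observation gives all three lower bounds.

\begin{theorem}\label{half}
Let $G$ be a connected permutation graph with at least two vertices. Then
$$
d(G)\geq d_t(G)\geq\left\lceil\frac{\delta(G)}{2}\right\rceil
\qquad\text{and}\qquad
d_c(G)\geq\left\lceil\frac{\kappa(G)}{2}\right\rceil,
$$
and partitions of these sizes can be found in polynomial time.
\end{theorem}

\begin{proof}
Write $G=G_P$, and let $k\geq1$ satisfy $2k-1\leq\delta(G)$. The sets
$$
\{p\in P: |\NW(p)|<k\}\qquad\text{and}\qquad\{p\in P: |\SE(p)|<k\}
$$
are disjoint, since a common point would have degree at most $2k-2$. Colour both as in Lemma \ref{sweep}, with the same $k$ colours, and give the remaining points any of these colours. By the pigeonhole principle, for every $z\in\mathbb{R}^2$,
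\begin{equation}\label{allcolours}
|\NW(z)\cup\SE(z)|\geq2k-1\ \Longrightarrow\ \NW(z)\cup\SE(z)\text{ contains all $k$ colours}.
\end{equation}
Taking $z\in P$, we see that every colour class is a total dominating set. The choice $k=\lceil\delta(G)/2\rceil$ proves the first statement.

Now choose $k=\lceil\kappa(G)/2\rceil$, so that $2k-1\leq\kappa(G)\leq\delta(G)$. Suppose that a colour class $D$ induces a disconnected subgraph. By Lemma \ref{split}, some vertex cut of the form $\NW(z)\cup\SE(z)$ misses $D$. This cut has at least $\kappa(G)\geq2k-1$ vertices, which contradicts \eqref{allcolours}. Hence every colour class is a connected dominating set.
\end{proof}

Comparing with \eqref{trivial}, and treating complete graphs directly, we obtain the following.

\begin{corollary}
For a connected permutation graph $G$ with at least two vertices, one can find in polynomial time partitions into at least $\lfloor d(G)/2\rfloor$ dominating sets, at least $d_t(G)/2$ total dominating sets, and at least $d_c(G)/2$ connected dominating sets.
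\end{corollary}

Our reductions only separate the value $k$ from the values below $k$, so they do not exclude much better approximations.

\begin{question}
Do the three domatic numbers admit polynomial-time approximation schemes on permutation graphs?
\end{question}

\section{Some examples}\label{examples}

\subsection{Complete multipartite graphs}

Every complete multipartite graph is a permutation graph: place each part on a short segment of positive slope, and arrange the segments along a line of negative slope.

\begin{proposition}\label{multipartite}
Let $G$ be the complete multipartite graph with $r\geq2$ parts of size two. Then
$$
\delta(G)=\kappa(G)=2r-2\qquad\text{and}\qquad d(G)=d_t(G)=d_c(G)=r.
$$
Moreover, $d_t(K_n)=\lfloor n/2\rfloor=\lceil\delta(K_n)/2\rceil$ for every $n\geq2$.
\end{proposition}

\begin{proof}
Every vertex of $G$ has degree $2r-2$, and every set of at least three vertices induces a connected subgraph. This gives $\delta(G)$ and $\kappa(G)$. No vertex dominates $G$, so all three domatic numbers are at most $r$. The edges of a perfect matching form $r$ disjoint sets that are both total and connected dominating. In $K_n$, the total dominating sets are the sets with at least two vertices.
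\end{proof}

Thus the bound on $d_t$ in Theorem \ref{half} is attained for every value of $\delta$. The bounds on $d$ and $d_c$ are within one of the true value for graphs with arbitrarily large $\delta$ and $\kappa$.

\subsection{An instance of the reduction}

\begin{example}
Let $H$ consist of one edge $e=\{v,v'\}$, and let $t=1$. Then $m=4$. Take $A_v=B_e=\{1,2\}$ and $A_{v'}=B_*=\{3,4\}$. The labels are as follows.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
q & u_q^+ & u_q^- & w_q\\ \hline
(v,*) & \mathbf{(2,3)} & (1,4) & (2,4)\\
(v,e) & (2,1) & \mathbf{(1,2)} & (2,2)\\
(v',*) & (4,3) & \mathbf{(3,4)} & (4,4)\\
(v',e) & \mathbf{(4,1)} & (3,2) & (4,2)
\end{array}
$$
The bold entries are the elements $r_q$ given by the independent set $S=\{v\}$. The graph $G_2$ has $23$ vertices, and Proposition \ref{connected} partitions it into nine connected dominating sets. Four of them are the edges joining $w_q$ to the upper vertex of its row that is not bold. The other five are
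\begin{gather*}
\{c_2,u^+_{(v,*)},c'_3\},\qquad\{c_1,u^-_{(v,e)},c'_2\},\qquad\{c_3,u^-_{(v',*)},c'_4\},\\
\{c_4,u^+_{(v',e)},c'_1\},\qquad\{c_0,w_0,c'_0\}.
\end{gather*}
Since $c_0$ has degree nine, $d_c(G_2)=d_t(G_2)=\kappa(G_2)=\delta(G_2)=9$.
\end{example}

\end{document}
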